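\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[No definite spreading speed]{The slower of two predators need not have a definite spreading speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two weakly competing predators invade a habitat occupied by one prey. Ducrot, Giletti, Guo and Shimojo found the speed of the faster predator and asked whether the slower one has a definite spreading speed. We give two negative answers, both with constant coefficients and compactly supported predators.
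For their three-species system, posed on a straight strip, the slower predator can spread at arbitrarily many different rates according to the initial data, even with arbitrarily weak interactions.
On the line, when the faster predator consists of finitely many mutants, the slower one may have no asymptotic speed at all, although it is a single unstructured population whose front connects two constant equilibria. In fact this front can follow any finite-dimensional dynamics, up to an arbitrarily small error.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the invasion speeds in the predator-prey system
\begin{align}
\partial_tu_i&=d_i\Delta u_i+r_iu_i\Big(-1-u_i-\sum_{j\ne i}h_{ij}u_j-h_{i0}v+aw\Big)+\mu\sum_j(u_j-u_i),\label{u-eq}\\
\partial_tv&=d_0\Delta v+r_0v\Big(-1-v-\sum_jh_{0j}u_j+aw\Big),\label{v-eq}\\
\partial_tw&=d_w\Delta w+r_ww\Big(1-w-bv-b\sum_ju_j\Big),\label{w-eq}
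\end{align}
where $i$ and $j$ run from $1$ to $N$. There are one prey $w$ and two predator species. The first predator has $N$ types $u_1,\dots,u_N$, which mutate into one another at rate $\mu\ge0$. The second predator $v$ has only one type. The habitat is either the line $\R$, or a strip $\R\times(0,W)$ with Neumann boundary conditions. All diffusivities and growth rates are positive constants, and
\begin{equation}\label{c1}
a>1,\qquad 0<h_{ij}<1\quad(0\le i\ne j\le N),\qquad 0<b<\frac1{(N+1)(a-1)}.
\end{equation}
An initial datum is called \emph{admissible} if it is uniformly continuous, its predator components are nontrivial and compactly supported, and
\begin{equation}\label{c2}
0\le u_i,\,v\le a-1,\qquad 1-(N+1)b(a-1)\le w\le1 .
\end{equation}
The box \eqref{c2} is invariant, so the solution is global.

The model is due to Ducrot, Giletti, Guo and Shimojo \cite{DGGS}, who studied two cases on the line. For two mutants ($N=2$, $v\equiv0$) they proved that there is a definite spreading speed. For two competitors ($N=1$) with $d_1r_1>d_0r_0$, they proved that the faster predator spreads at its linear speed and that the solution tends to the co-existence state behind the slower one. For the slower predator they obtained only bounds, and they asked whether it has a definite spreading speed. Our goal is to show that, in this family of models, it need not have one.

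Most of the existing theory points the other way. Spreading speeds exist for monostable scalar equations \cite{AW} and for large classes of order-preserving systems \cite{We,LZ}. They also exist for mutation systems of KPP type \cite{Gi}, and for one predator and one prey \cite{DGM}. For two competitors without prey, the slower species has a definite speed, which may be raised by nonlocal pulling \cite{HS,GL,LLL}. Bounds for three competitors, sharp in some cases, are given in \cite{LLL3}, and \cite{LWY} is a recent survey. The classical examples without a speed rely on a heterogeneous medium \cite{GGN} or on the tail of the initial datum \cite{HN}. Neither is present here.

Our constructions use ideas from other areas. A planar front can be destabilized by a fast-diffusing resource, and the wrinkled front is then faster. This is well known for flames and autocatalytic reactions \cite{Si,MCK}. Vakulenko and Volpert \cite{VV} showed that weakly coupled fronts can move periodically or chaotically, and Chirilus-Bruckner, van Heijster and Rademacher \cite{CHR} proved chaotic motion for a bistable front coupled to long-range fields. These are the closest precedents for our results on the line. The strategy of realizing a prescribed vector field is familiar from the work of Pol\'a\v cik \cite{Po}. For invasions into unstable states, we also mention the subcritical bifurcation of locked fronts found by Faye and Holzer \cite{FH}.

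The main difficulty is that $v$ invades an unstable state. Its front may be driven by a tail far ahead, and it must be followed for all time in a system without a comparison principle. We choose parameters for which $v$ depletes its competitor over a long range, so that its growth rate is largest at its own front, among the points that it has not yet invaded. In a given medium of this kind a KPP front obeys a local law of motion \cite{Fr,ES}. We \emph{define} the position of the front by an ordinary differential equation which is driven by the true solution. The slope of the growth rate then confines $v$ between two scalar barriers around this position, and errors do not accumulate.

The results are stated in Section~\ref{sec:main}. Section~\ref{sec:prelim} contains the scalar estimates used throughout. Section~\ref{sec:strip} treats two competitors in a strip. In Section~\ref{sec:motion} we derive equations of motion for the fronts in the presence of mutants, and Section~\ref{sec:proofs} applies them.

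\section{Main results}\label{sec:main}

\subsection{Some notation}

We write $x$ for the unbounded variable and, in a strip, $y$ for the transverse one. The lower and upper rightward speeds of a density $p$ are
\begin{align*}
\underline c(p)&=\sup\Big\{c\ge0:\ \liminf_{t\to\infty}\inf_{0\le x\le ct}p>0\Big\},\\
\overline c(p)&=\inf\Big\{c\ge0:\ \lim_{t\to\infty}\sup_{x\ge ct}p=0\Big\},
\end{align*}
where the inner infimum and supremum are also taken over $y$. As in \cite{LWY}, we say that $v$ has a \emph{definite spreading speed} if there is a number $c$ such that $\underline c(v)=\overline c(v)=c$ for all admissible data. The two-sided notion used in \cite{DGGS} implies this one.

\subsection{Our main results}

The first theorem concerns the three-species system of \cite{DGGS}, under exactly the same parameter conditions.

\begin{theorem}\label{th:strip}
Let $N=1$, and let $a>1$, $\delta>0$ and an integer $J\ge1$ be given. There exist a width $W$ and coefficients satisfying \eqref{c1}, with
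\[
d_1r_1>d_0r_0,\qquad h_{01},\,h_{10},\,b<\delta,
\]
such that \eqref{u-eq}--\eqref{w-eq} in $\R\times(0,W)$ has $J+1$ solutions with admissible data whose components $v^0,\dots,v^J$ satisfy
\[
\overline c(v^{j-1})<\underline c(v^j),\qquad j=1,\dots,J .
\]
The slowest of these solutions does not depend on $y$. In particular, $v$ has no definite spreading speed.
\end{theorem}

On the line, mutations in the faster predator lead to a stronger conclusion: a single solution can fail to have a speed.

\begin{theorem}\label{th:line}
Let $a>1$ and $\delta\in(0,1)$. There is an integer $N$ with the following property. For every small $\eps>0$, there exist coefficients satisfying \eqref{c1}, with $\mu>0$, and two constant equilibria $\mathbf e_-$ and $\mathbf e_+$, such that for all $-1\le\gamma_-\le\gamma_+\le1$ some solution on $\R$ with admissible datum satisfies:
\begin{itemize}
\item[(i)] $\underline c(u_1+\dots+u_N)\ge6$, while
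\[
|\underline c(v)-2-\eps^2\gamma_-|\le\delta\eps^2,\qquad |\overline c(v)-2-\eps^2\gamma_+|\le\delta\eps^2;
\]
\item[(ii)] as $t\to\infty$, uniformly for $c_1t\le x\le c_2t$, the solution tends to $\mathbf e_-$ if $0<c_1<c_2<\underline c(v)$, and to $\mathbf e_+$ if $\overline c(v)<c_1<c_2<6$.
\end{itemize}
All components of $\mathbf e_-$ are positive, and $v=0$ in $\mathbf e_+$. In particular, $\underline c(v)<\overline c(v)$ for some admissible datum.
\end{theorem}

By (ii), the loss of the speed is not caused by oscillations of the invaded state or of the wake. It comes from the dynamics of the front, which is essentially unrestricted.

\begin{theorem}\label{th:univ}
Let $a>1$ and $\delta>0$. Let $\Omega\subset\R^k$ be compact, and let $F:\Omega\to\R^k$ and $f:\Omega\to\R$ be continuous. There is an integer $N$ such that, for every small $\eps>0$, there exist coefficients satisfying \eqref{c1}, with $\mu>0$, for which the following holds on $\R$.

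To each $z^0\in\Omega$ correspond an admissible datum and $C^1$ functions $z(\tau)\in\R^k$ and $\xi(\tau)\in\R$, jointly continuous in $(\tau,z^0)$, with $z(0)=z^0$ and $\xi(0)=0$. Set $\ell=\eps^{-7}$, $\tau=\eps^2t/\ell$ and $X(t)=2t+\ell\,\xi(\tau)$. As long as $z$ stays in $\Omega$,
\begin{equation}\label{pseudo}
|z'-F(z)|\le\delta,\qquad|\xi'-f(z)|\le\delta,
\end{equation}
and $X$ is the position of the front of $v$, in the sense that
\begin{equation}\label{position}
\frac v{a-1}\ge1-\delta\ \text{ for }0\le x\le X-\delta\ell,\qquad
\frac v{a-1}\le e^{-(x-X-\delta\ell)}\ \text{ for }x\in\R .
\end{equation}
\end{theorem}

The components of $\ell z$ are distances between the fronts of mutants that are rare ahead of $v$ and become abundant behind it.

\begin{remark}
We do not settle the case $N=1$ on the line, in which the question of \cite{DGGS} was asked. Our results show that a positive answer in that case could extend neither to strips nor to a faster predator with mutants. We have not estimated $N$, and the differences between the speeds in our examples are small.
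\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Normalization and scales}

Set
\[
P_0=V=\frac v{a-1},\qquad P_i=\frac{u_i}{a-1},\qquad Z=\frac{a(1-w)}{a-1},
\]
and $\rho_i=(a-1)r_i$, $m=ab$, $\theta=(a-1)/a$. The system becomes
\begin{equation}\label{norm}
\begin{split}
\partial_tP_i&=d_i\Delta P_i+\rho_iP_i\Big(1-P_i-\sum_{j\ne i}h_{ij}P_j-Z\Big)+\mu\one_{i\ge1}\sum_{j\ge1}(P_j-P_i),\\
\partial_tZ&=d_w\Delta Z+r_w(1-\theta Z)\Big(m\sum_jP_j-Z\Big),
\end{split}
\end{equation}
with indices from $0$ to $N$. The box \eqref{c2} becomes $0\le P_i\le1$, $0\le Z\le(N+1)m$. Solutions in a strip are extended evenly and periodically in $y$. On the line, all references to $y$ are to be ignored.

Throughout, $\eps$ is the parameter chosen last, and it is as small as needed. The constants $C$, and those in $O(\cdot)$, depend neither on $\eps$ nor on time. The length $\ell$ is a fixed multiple of $\eps^{-7}$, and
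\[
D=\eps^{-12},\qquad L=\ell/\eps^2,\qquad \tau=\eps^2t/\ell .
\]
For $1\le j\le8$ we use the regions and weights
\begin{gather*}
\cC_j=\{t\ge0,\ -jL\le x\le jL+6t\},\\
E_j=e^{-\eps(x+jL)/\ell}+e^{-\eps(jL+6t-x)/\ell}.
\end{gather*}
Then $E_j\ge1$ outside $\cC_j$, and $E_j\le2e^{-1/\eps}$ in $\cC_{j-1}$. The lemmas of this section hold on any time interval $[0,T]$. Differential inequalities are understood almost everywhere, for strong solutions.

\subsection{Some scalar estimates}

In the first two lemmas, $\mathcal O$ is a region $\{x_-(t)\le x\le x_+(t,y)\}$ with $|\partial_tx_\pm|\le6$, $|\partial_yx_+|\le1$ and $d|\partial_{yy}x_+|\le1$.

\begin{lemma}\label{LE-int}
Let $A,\beta\ge0$. Suppose that $z\le A$ in $\mathcal O$, that $z\le\beta$ at $t=0$, and that $z_t\le d\Delta z-k(z-\beta)$ wherever $z>\beta$. If $\kappa>0$ and $2d\kappa^2+7\kappa\le k$, then
\[
z\le\beta+Ae^{-\kappa(x-x_-)}+Ae^{-\kappa(x_+-x)}\quad\text{in }\mathcal O .
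\]
\end{lemma}

\begin{proof}
The right-hand side is a supersolution, and it dominates $z$ on the parabolic boundary.
\end{proof}

\begin{lemma}\label{LE-relax}
Let $d\le1/\eps$, $\rho\in[\frac12,2]$ and $\eps^5\le\beta\le C\eps$. Suppose that in $\mathcal O$
\[
P_t=d\Delta P+\rho P(R-P),\qquad \eps^6\le P\le1,\qquad |R-\bar R|\le\beta,
\]
where $\frac12\le\bar R\le1$ and $|\bar R_t|+d|\nabla\bar R|^2+d|\Delta\bar R|\le\beta$. If $|P-\bar R|\le\beta$ at $t=0$, then $|P-\bar R|\le C\beta$ for $x_-+\eps^{-2}\le x\le x_+-\eps^{-2}$.
\end{lemma}

\begin{proof}
Let $\beta'$ be a large constant multiple of $\beta$. The function $z=P-\bar R$ satisfies $z_t\le d\Delta z-\frac14(z-\beta')$ where $z>\beta'$. The function $z=\log(\bar R/P)$ is at most $A=6\log(1/\eps)$, and where $z>\beta'$ it satisfies
\[
z_t-d\Delta z\le-\tfrac14(1-e^{-z})+C\beta\le-\tfrac14(e^{-\beta'}-e^{-z})\le-\frac{z-\beta'}{8(1+A)} .
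\]
Apply Lemma~\ref{LE-int} to both functions, with $\kappa=\eps$.
\end{proof}

The next two lemmas rest on the following inequality, obtained by completing a square. If $\chi(r)=\sin^2(\omega r+\omega_0)$, $d>0$ and $q\in\R$, then
\begin{equation}\label{square}
d\chi''+q\chi'\ge-\Big(2d\omega^2+\frac{q^2}{2d}\Big)\chi .
\end{equation}

\begin{lemma}\label{LE-path}
Let $|\bar x'(t)|\le c$ and $2d\omega^2+c^2/(2d)\le\rho/4$. Suppose that, for $|x-\bar x(t)|\le\pi/(2\omega)$,
\[
P\ge0,\qquad P_t\ge d\Delta P+\rho P(\tfrac12-P),\qquad P|_{t=0}\ge\tfrac14 .
\]
Then $P\ge\frac14$ on $\{x=\bar x(t)\}$.
\end{lemma}

\begin{proof}
By \eqref{square}, $\frac14\cos^2(\omega(x-\bar x(t)))$ is a subsolution.
\end{proof}

We now give the two barriers that confine a front.

\begin{lemma}\label{LE-front}
Let $s\ge\eps^{-4}$. Let $X(t,y)$ satisfy $0\le X_t\le3$, $|X_y|\le1$ and $|X(0,y)|+2s\le L/2$. For a bounded function $g\le2$, put
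\[
\cD=1+g+X_y^2+X_{yy}-X_t,\qquad q=X_t-X_{yy}-2(1+X_y^2).
\]
Let $0\le P\le1$.
\begin{itemize}
\item[(i)] Suppose that $P_t\le\Delta P+gP$, that $P=0$ for $t=0$ and $x\ge X+s$, and that $\cD\le0$ in $\cC_2\cap\{x\ge X+s\}$. Then $P\le e^{-(x-X-s)}$ everywhere.
\item[(ii)] Let $\rho\in[\frac12,\frac32]$ and $j\ge1$. Suppose that, for $-jL-7\le x\le X-s$,
\[
P_t\ge\Delta P+P(g-\rho P),\qquad g\ge\tfrac34,\qquad P|_{t=0}\ge\tfrac14 ,
\]
and that $\cD\ge q^2+3\eps^5$ for $X-2s\le x\le X-s$. Then $P\ge\eps^5$ for $-jL\le x\le X-2s$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $g\le2$, comparison gives $P\le e^{-2x+L+6t}$. This proves the claim for $x\ge2L+6t$. The claim is trivial for $x\le X+s$. In between, $\overline P=e^{-(x-X-s)}$ satisfies $\overline P_t-\Delta\overline P-g\overline P=-\cD\overline P\ge0$.

(ii) Lemma~\ref{LE-path}, with $c=0$ and $\omega=\frac14$, gives $P\ge\frac14$ on $\{x=-jL\}$. Let $\chi(r)=\sin^2(\eps^3r)$, and let $r_*$ be the maximum point of $e^{-r}\chi(r)$ on $[0,\pi\eps^{-3}]$. Define a $C^{1,1}$ function $\varphi$ by
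\[
\varphi=\eps^5\ \text{ for }r\le r_*,\qquad \varphi=c_0e^{-r}\chi\ \text{ on }[r_*,\pi\eps^{-3}],\qquad\varphi=0\ \text{ beyond},
\]
where $c_0$ is fixed by continuity. Put $\underline P=\varphi(x-X+2s)$. Where $\varphi$ is constant, $\underline P$ is a subsolution. Elsewhere $X-2s\le x\le X-s$, and
\[
\Delta\underline P-\underline P_t+\underline P(g-\rho\underline P)
=c_0e^{-r}\big[(1+X_y^2)\chi''+q\chi'+(\cD-\rho\underline P)\chi\big],
\]
which is nonnegative by \eqref{square}. Hence $P\ge\underline P$ for $x\ge-jL$.
\end{proof}

\subsection{Long-range components}

For fixed $\lambda>0$, define
\begin{gather*}
\cL_\lambda=D^{-1}\partial_t-\lambda^2\ell^2\Delta+1,\qquad \cG_\lambda=(1-\lambda^2\ell^2\Delta)^{-1},\\
\cT_\lambda f(t)=\int_0^\infty e^{-r}e^{r\lambda^2\ell^2\Delta}f\big((t-r/D)_+\big)\,dr .
\end{gather*}
Then $z=\cT_\lambda f$ solves $\cL_\lambda z=f$ with $z(0)=\cG_\lambda f(0)$. We call a predator population a \emph{messenger} if its growth rate is $\rho=D$, its diffusivity is $D\lambda^2\ell^2$, the competition coefficients in its own equation are $O(\eps)$, and its initial value is $1-O(\eps)$ for $|x|\le9L$.

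\begin{lemma}\label{LE-fast}
Assume $m=O(\eps^2)$ and $\mu\le1$.
\begin{itemize}
\item[(i)] A messenger $U$ satisfies $0\le1-U\le C\eps+E_8$.
\item[(ii)] Let $z$ and $f$ be bounded. If $\cL_\lambda z=f+O(\beta+E_j)$ and $z(0)=\cG_\lambda f(0)+O(\beta+E_j)$, then $z=\cT_\lambda f+O(\beta+E_j)$. If $f=O(E_j)$, then $\cG_\lambda f$ and $\cT_\lambda f$ are $O(E_j)$.
\item[(iii)] We have $\cT_\lambda P=\cG_\lambda P+O(\eps^5)$ for every population $P$ with $1\le d\le1/\eps$, $\rho\le2$ and a $2$-Lipschitz initial value. The same holds for a function of $x-\bar x(t)$ bounded by $1$, if $|\bar x'|\le3$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Each point of $\cC_8$ can be reached from $\{|x|\le8L\}$ at speed at most $6$. Lemma~\ref{LE-path} with $\omega=1/(4\lambda\ell)$ gives $U\ge\frac14$ in $\cC_8$. Lemma~\ref{LE-int} then applies in $\cC_8$ to $z=1-U$, with $k=D/4$, $\beta=C\eps$ and $\kappa=\eps/\ell$.

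(ii) Both $\cL_\lambda E_j$ and $(1-\lambda^2\ell^2\Delta)E_j$ are at least $E_j/2$, so the claims follow by comparison.

(iii) Since $P$ and $P_t-d\Delta P$ are bounded, Duhamel's formula gives $|\nabla P|\le C$ and $|P(t)-P(t')|\le C(d|t-t'|)^{1/2}$. Hence $|\cT_\lambda P-\cG_\lambda P|\le C(\eps D)^{-1/2}$. For the last claim, a translation by at most $3r/D$ changes $e^{r\lambda^2\ell^2\Delta}f$ by at most $C\sqrt r/(D\ell)$ when $|f|\le1$.
\end{proof}

\section{Two competitors in a strip: proof of Theorem \ref{th:strip}}\label{sec:strip}

\subsection{The coefficients and a planar profile}

Here $N=1$ and $U=P_1$. Let $\lambda>0$, $\ell=\eps^{-7}/\lambda$ and $W=\pi\ell$. We take
\begin{gather*}
h_{01}=\eps,\qquad h_{10}=2\eps,\qquad m=\eps^2,\qquad d_0=1,\\
\rho_1=r_w=D,\qquad d_1=D\lambda^2\ell^2,\qquad d_w=16D\lambda^2\ell^2 .
\end{gather*}
The rate $\rho=\rho_0$ is fixed below. With $Q=1-U$ and $R=1-\eps U-Z$, the system reads
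\begin{gather}
V_t=\Delta V+\rho V(R-V),\label{sV}\\
\cL_\lambda Q=Q^2+(1-Q)(2\eps V+Z),\label{sQ}\\
\cL_{4\lambda}Z=\theta Z^2+\eps^2(1-\theta Z)(1-Q+V).\label{sZ}
\end{gather}

We first construct functions $\bar Q,\bar Z$ of $\zeta=x/\ell$ which are stationary solutions of \eqref{sQ}--\eqref{sZ} when $V$ is replaced by
\[
\bar V=\bar R\,\one_{\zeta<0},\qquad \bar R=1-\eps(1-\bar Q)-\bar Z .
\]
Applying $\cG_\lambda$ and $\cG_{4\lambda}$ to the right-hand sides defines a contraction of the set $\{|Q|\le3\eps,\ |Z|\le3\eps^2\}$, for the norm $\|Q\|_\infty+3\|Z\|_\infty$. Let $(\bar Q,\bar Z)$ be its fixed point. Set
\begin{equation}\label{Phi}
\Phi(\zeta)=\frac12\int_\zeta^\infty e^{-|r|}\,dr,\qquad \Theta(\zeta)=2\Phi(\zeta/\lambda)-\Phi(\zeta/4\lambda).
\end{equation}
The fixed point equations give, in $W^{2,\infty}(\R)$,
\[
\bar Q=2\eps\Phi(\zeta/\lambda)+O(\eps^2),\qquad \bar Z=\eps^2\big(1+\Phi(\zeta/4\lambda)\big)+O(\eps^3),
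\]
and hence $\bar R=1-\eps-\eps^2+\eps^2\Theta+O(\eps^3)$. Using the equations once more, we find
\begin{equation}\label{room}
\bar Q\ge\eps^2/2,\qquad \eps^2/2\le\bar Z\le2\eps^2-\eps^3/4 .
\end{equation}

We choose $\rho=1/\bar R(0)=1+O(\eps)$. Since $\lambda\ell=\eps^{-7}$, the coefficients depend only on $a$ and $\eps$, and not on $\lambda$. They satisfy the conditions of Theorem~\ref{th:strip} when $\eps$ is small.

Let $\gamma=-\Theta'(0)=7/(8\lambda)$. For $\zeta\ge0$ we have $\Theta(0)-\Theta(\zeta)\ge\frac12(1-e^{-\zeta/\lambda})$. Therefore, for some $\kappa_0>0$,
\begin{equation}\label{slope}
\begin{aligned}
\rho\bar R&=1-\gamma\eps^2\zeta+O(\eps^5)&&\text{for }|\zeta|\le\eps^2,\\
\rho\bar R&\le1-\kappa_0\eps^4&&\text{for }\zeta\ge\eps^2 .
\end{aligned}
\end{equation}

\subsection{An equation for the shape of the front}

Let $\eta=y/\ell\in\R/2\pi\mathbb Z$. In the variables $(\zeta,\eta)$, the kernel of $\cG_\lambda$ is positive, it is largest at $\zeta=0$ for each $\eta$, and its $n$th Fourier multiplier in $\eta$ is
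\[
\frac{\exp(-|\zeta|\sqrt{1+\lambda^2n^2}/\lambda)}{2\lambda\sqrt{1+\lambda^2n^2}} .
\]
Put $\cG=2\cG_\lambda-\cG_{4\lambda}$. As $\zeta\to0$, the kernel of $\cG$ converges in $L^2(d\eta)$ to an even function $K(\eta)$. The operator $\psi\mapsto K*\psi-\gamma\psi$ multiplies $\cos n\eta$ by
\[
\nu_n=\frac{\nu(\lambda^2n^2)}\lambda,\qquad \nu(r)=\frac1{\sqrt{1+r}}-\frac1{8\sqrt{1+16r}}-\frac78 .
\]
We have $\nu(0)=0$, $\nu'(0)>0$ and $\nu(\infty)<0$, and $\nu'$ changes sign exactly once. Thus $\nu$ has a unique positive zero $\lambda_*^2$. We take $\lambda<\lambda_*$ close to $\lambda_*$. Then $\nu_1>0$ is small, while $\nu_n\le\nu_2<0$ for $n\ge2$, with $\nu_2$ bounded away from zero. Set
\[
\alpha=(\nu_1|\nu_2|)^{1/2},\qquad \sigma=\alpha^{7/2}.
\]
Both tend to $0$ as $\lambda\uparrow\lambda_*$. In this section, $\kappa_0$ and all constants $C$ are uniform for $\lambda$ near $\lambda_*$.

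Let $\Pi$ be the projection on the Fourier modes $|n|\le n_0$. We fix $n_0\ge4$, independent of $\lambda$, so large that
\begin{equation}\label{tail}
\|(1-\Pi)K\|_{L^1}\le\gamma/32 .
\end{equation}
For $\psi=\sum_{n=1}^{n_0}\psi_n(\tau)\cos n\eta$ and a scalar $\psi_0(\tau)$, consider
\begin{equation}\label{shape}
\partial_\tau(\psi_0+\psi)=\Pi\big(\psi_\eta^2+K*Y-\gamma\psi\big),\qquad\psi_0(0)=0,
\end{equation}
where $Y(\tau,\eta)$ is even in $\eta$.

\begin{lemma}\label{LE-shape}
Let $\lambda<\lambda_*$ be close enough to $\lambda_*$, and let
\begin{equation}\label{shape0}
\psi(0)=\alpha\cos\eta-\frac{\alpha^2}{2|\nu_2|}\cos2\eta .
\end{equation}
As long as $\|Y-\psi\|_\infty\le8\sigma$, the solution of \eqref{shape} satisfies
\begin{gather}
\|\psi\|_{C^2}+\|\partial_\tau(\psi_0+\psi)\|_\infty\le C\alpha,\qquad \|(1-\Pi)\psi_\eta^2\|_\infty\le\gamma\sigma/4,\label{small}\\
\alpha^2/10\le\psi_0'\le3\alpha^2 .\label{gain}
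\end{gather}
\end{lemma}

\begin{proof}
Write $\psi=\psi_1\cos\eta-\psi_1^2\cos2\eta/(2|\nu_2|)+\tilde\psi$, where $\tilde\psi$ contains only the modes $2,\dots,n_0$. Consider the set
\[
\alpha/2\le\psi_1\le2\alpha,\qquad\|\tilde\psi\|_{L^2}\le C_1\alpha^3,
\]
with $C_1\ge1$ and $C_1\alpha\le1$. In this set,
\[
\psi_\eta^2=\tfrac12\psi_1^2(1-\cos2\eta)-\frac{\psi_1^3}{|\nu_2|}(\cos\eta-\cos3\eta)+O(C_1\alpha^4).
\]
Hence, with constants independent of $C_1$,
\[
\psi_1'=\frac{\psi_1(\alpha^2-\psi_1^2)}{|\nu_2|}+O(C_1\alpha^4+\sigma),\qquad \tilde\psi_n'=\nu_n\tilde\psi_n+O(\alpha^3).
\]
Choose $C_1$ large and then $\alpha$ small. The velocity points strictly inwards on the boundary of the set, so the solution stays in it. The expansion of $\psi_\eta^2$ now gives $(1-\Pi)\psi_\eta^2=O(\alpha^4)$ and $\psi_0'=\psi_1^2/2+O(\sigma)$. The lemma follows.
\end{proof}

\subsection{Following the front}

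Fix $\lambda$ as in Lemma~\ref{LE-shape}, with $\alpha$ small. Let $\psi(0)$ be either \eqref{shape0} or $0$. We use the notation
\[
\bar x(t)=2t+\eps^2\ell\,\psi_0(\tau),\qquad X(t,y)=\bar x(t)+\eps^2\ell\,\psi(\tau,\eta),\qquad s=\sigma\eps^2\ell .
\]
From now on $\zeta=(x-\bar x(t))/\ell$, and the planar profile is evaluated at this $\zeta$. We call $\{|\zeta|\le\eps^2\}$ the \emph{layer}. We write $\hat V=V-\bar V$, and likewise $\hat Q$, $\hat Z$ and $\hat R$.

The initial datum is chosen as follows. The function $V(0)$ is $2$-Lipschitz, equals $\bar R$ for $-10L\le x\le X(0,y)$, and vanishes for $x\ge X(0,y)+1$. For $|x|\le9L$,
\[
\hat Q(0)=2\eps\cG_\lambda\hat V(0),\qquad \hat Z(0)=\eps^2\cG_{4\lambda}\hat V(0).
\]
These two functions are $O(\eps^3)$ and $O(\eps^4)$. By \eqref{room}, the datum can be extended to an admissible one. When $\psi(0)=0$, we take it independent of $y$.

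Given the solution of \eqref{sV}--\eqref{sZ}, we define $(\psi_0,\psi)$ by \eqref{shape}, with
\[
Y=\eps^{-2}\int_{-\eps^2}^{\eps^2}(V-\one_{\zeta<0})\,d\zeta .
\]
This $Y$ is continuous in time and Lipschitz in $\psi_0$, so \eqref{shape} is a well-posed ordinary differential equation. If $\psi(0)=0$, then $\psi\equiv0$ and $\psi_0'=\gamma Y$.

\begin{proposition}\label{PROP-strip}
If $\eps$ is small, then for all $t\ge0$ we have $\|Y-\psi\|_\infty\le8\sigma$ and
\begin{equation}\label{sand}
V\le e^{-(x-X-s)},\qquad V\ge\eps^5\ \text{ for }-8L\le x\le X-2s .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that the following bounds hold on $[0,T]$:
\begin{gather}
\sup_\eta\ \eps^{-2}\int_{-\eps^2}^{\eps^2}|V-\one_{\zeta<\eps^2\psi}|\,d\zeta\le8\sigma,\label{b1}\\
V\ge\eps^6\ \text{ if }x\ge-8L\text{ and }\zeta\le-\eps^2/2,\qquad V\le\eps^5\ \text{ if }\zeta\ge\eps^2 .\label{b2}
\end{gather}
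They hold strictly at $t=0$. We prove \eqref{sand} on $[0,T]$ and improve \eqref{b1}--\eqref{b2} strictly, so that the proposition follows by continuity. Note that \eqref{b1} implies $\|Y-\psi\|_\infty\le8\sigma$, and hence \eqref{small}, for both choices of $\psi(0)$.

\medskip\noindent{\bf First step.} We show that if $j\le8$, $\beta\ge\eps^2$, and $|\hat V|\le\beta$ in $\cC_j$ outside the layer, then
\begin{equation}\label{field}
\hat R=\eps^2\cG\hat V+O(\eps^3\beta+E_j)=O(\eps^2\beta+E_j).
\end{equation}
The layer has width $2\eps^2$ in $\zeta$. Hence $\cG_\lambda$, $\cG_{4\lambda}$, $\cT_\lambda$ and $\cT_{4\lambda}$ all map $|\hat V|$ to $O(\beta+E_j)$. Subtract the equations of the planar profile from \eqref{sQ}--\eqref{sZ}, and use Lemma~\ref{LE-fast}(i):
\begin{align*}
\cL_\lambda\hat Q&=2\eps\hat V+O\big(\eps^2|\hat V|+\eps|\hat Q|+|\hat Z|+\eps^6+E_j\big),\\
\cL_{4\lambda}\hat Z&=\eps^2\hat V+O\big(\eps^4|\hat V|+\eps^2|\hat Q|+\eps^2|\hat Z|+\eps^6\big).
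\end{align*}
Let $A_Q=\sup|\hat Q|/(\eps\beta+E_j)$ and $A_Z=\sup|\hat Z|/(\eps^2\beta+E_j)$, both finite. Lemma~\ref{LE-fast}(ii) and the choice of the datum give
\[
A_Q\le C(1+\eps A_Q+A_Z),\qquad A_Z\le C(1+\eps A_Q+\eps^2A_Z).
\]
Hence $A_Q,A_Z\le C$. Lemma~\ref{LE-fast}(ii) and (iii) now yield
\[
\hat Q=2\eps\cG_\lambda\hat V+O(\eps^2\beta+E_j),\qquad\hat Z=\eps^2\cG_{4\lambda}\hat V+O(\eps^3\beta+E_j).
\]
Since $\hat R=\eps\hat Q-\hat Z$, this proves \eqref{field}.

\medskip\noindent{\bf Second step.} We compute $\hat R$ up to $o(\eps^4)$. Everywhere $\hat R=O(\eps)$. By \eqref{b2} and Lemma~\ref{LE-relax}, $\hat V=O(\eps)$ in $\cC_7$ outside the layer. By \eqref{field}, $\hat R=O(\eps^3)$ in $\cC_6$. By Lemma~\ref{LE-relax} again, $\hat V=O(\eps^3)$ in $\cC_5$ outside the layer. Then \eqref{field}, with $\beta=\eps^2$, gives
\[
\hat R=\eps^2\cG\big[(V-\one_{\zeta<0})\one_{|\zeta|\le\eps^2}\big]+O(\eps^5)\quad\text{in }\cC_4 .
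\]
We use the properties of the kernels listed above, together with \eqref{b1} and \eqref{small}, and obtain
\begin{equation}\label{Rhat}
\hat R=\eps^4K*Y+o(\eps^4)\ \text{ in the layer},\qquad|\hat R|\le C\alpha\eps^4\ \text{ in }\cC_4 .
\end{equation}
The term $o(\eps^4)$ is uniform in $T$.

\medskip\noindent{\bf Third step.} We apply Lemma~\ref{LE-front} with $g=\rho R$. We have
\[
X_t=2+\eps^4\partial_\tau(\psi_0+\psi),\qquad X_y^2=\eps^4\psi_\eta^2,\qquad X_{yy}=O(\eps^9),
\]
so $q=O(\eps^4)$. At a point $x=X+\eps^2\ell r$ of the layer, \eqref{slope}, \eqref{shape} and \eqref{Rhat} give
\[
\eps^{-4}\cD=-\gamma r+(1-\Pi)\psi_\eta^2+\big((1-\Pi)K\big)*(Y-\psi)+o(1).
\]
By \eqref{tail} and \eqref{small}, each of the two middle terms is at most $\gamma\sigma/4$ in modulus. Thus $\cD<0$ if $r\ge\sigma$, and $\cD\ge\gamma\sigma\eps^4/4$ if $-2\sigma\le r\le-\sigma$. In $\cC_4$ ahead of the layer, $\eps^{-4}\cD\le-\kappa_0+C\alpha<0$. Lemma~\ref{LE-front} therefore gives \eqref{sand}.

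Since $\psi$ and $\sigma$ are small, \eqref{sand} improves \eqref{b2} strictly. Lemma~\ref{LE-relax} gives $V\ge1-C\eps$ for $-7L\le x\le X-3s$. Hence the left-hand side of \eqref{b1} is at most $4\sigma+C\eps<8\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:strip}]
By \eqref{sand}, $\underline c(v)$ and $\overline c(v)$ are the lower and upper limits of $\bar x(t)/t=2+\eps^4\psi_0(\tau)/\tau$. For the curved datum, \eqref{gain} places both in
\[
[\,2+\eps^4\alpha^2/10,\ 2+3\eps^4\alpha^2\,].
\]
For the datum independent of $y$ we have $|\psi_0'|\le8\gamma\sigma$, so $\overline c(v)\le2+\eps^4\alpha^2/20$.

Now choose rational numbers $\lambda_1,\dots,\lambda_J<\lambda_*$, close to $\lambda_*$, whose amplitudes satisfy $30\alpha_{j-1}^2<\alpha_j^2$. Take $\eps$ small enough for all of them. The coefficients are the same for every $j$. Let $W$ be a common integer multiple of the widths $\pi\eps^{-7}/\lambda_j$. By reflection, the $J$ curved solutions are solutions in $\R\times(0,W)$. Together with the planar solution for $\lambda_1$, they prove the theorem.
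\end{proof}

\section{Mutants: equations of motion for the fronts}\label{sec:motion}

We now work on the line, with $\ell=\eps^{-7}$ and $\cG=\cG_1$. Recall $\Phi$ from \eqref{Phi}. We shall realize the system
\begin{equation}\label{ode}
\xi_i'=c_i+\sum_{j=0}^nA_{ij}\Phi(\xi_i-\xi_j),\qquad 0\le i\le n,
\end{equation}
where the $c_i$ are arbitrary and, for some $M>0$,
\begin{equation}\label{A}
A_{i0}>M/3,\qquad A_{ij}>-M\quad(j\ge1),\qquad A_{ii}\ge2+2\sum_{j\ne i}|A_{ij}| .
\end{equation}
Put $H_{i0}=A_{i0}-M/3$, and $H_{ij}=A_{ij}+M$ for $j\ge1$. These numbers are positive.

\subsection{The coefficients}

The slower predator is $V_0=V$. The faster predator has $N=2n+3$ mutants, of three kinds. The \emph{followers} $V_1,\dots,V_n$ form fronts behind that of $V_0$. The two \emph{guards} $G_1,G_2$ keep the followers rare until they are themselves displaced by $V_0$. The \emph{messengers} $U_0,\dots,U_n$, together with the prey, transmit the positions of the fronts.

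The competition coefficients are:
\begin{itemize}
\item $\eps H_{ij}$ for the effect of $U_j$ on $V_i$, and $\eps$ for that of $V_j$ on $U_j$;
\item $5/6$ for the effect of $V_0$ on each guard, and $1/3$ for that of $U_0$ on each guard;
\item $5/6$ for the effect of each guard on each follower;
\item $\eps^3$ in all other cases.
\end{itemize}
We take $m=\eps^2M$. The messengers and the prey have rate $D$ and diffusivity $D\ell^2$. The guards have rate $1$ and diffusivity $1/\eps$. Each $V_i$ has diffusivity $1$ and rate
\[
\rho_i=\frac{1+\eps^2(c_i+4M/3)}{1-\eps\sum_jH_{ij}-\eps^2M(n+1)} .
\]
Finally, given $B>1$, we put $\varpi=\eps^4e^{-(B+1)\ell}$ and $\mu=\eps\varpi$. Condition \eqref{c1} holds for small $\eps$.

Let $\xi^0\in\R^{n+1}$ satisfy $\xi^0_0=0$ and $-B\le\xi_i^0\le-1$ for $i\ge1$. We choose an admissible datum, depending continuously on $\xi^0$ in the uniform norm, as follows. The $V_i$ and the guards are $1$-Lipschitz. Each $V_i$ equals $1$ on $[-9L,\ell\xi_i^0]$ and vanishes for $x\ge\ell\xi_i^0+1$. Each guard vanishes for $x\le0$ and equals $2/3$ on $[1,9L]$. For $|x|\le9L$, and with $G=G_1+G_2$,
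\begin{equation}\label{steady}
U_j=1-\eps\cG V_j,\qquad Z=\eps^2M\Big(n+1+\cG G+\sum_j\cG V_j\Big)\qquad\text{at }t=0.
\end{equation}

Given the solution, we set
\[
\cR_i(t,x)=c_i+\frac{4M}3+\sum_j(H_{ij}-M)\,\cG V_j-M\cG G ,
\]
and we define the positions $X_i(t)=2t+\ell\xi_i(\tau)$ by
\begin{equation}\label{Xi}
X_i'=2+\eps^2\cR_i(t,X_i),\qquad X_i(0)=\ell\xi_i^0 .
\end{equation}
The functions $\cR_i$ are bounded, continuous, and Lipschitz in $x$. Hence $\xi$ is globally defined and $C^1$, and $1\le X_i'\le3$. By continuous dependence on the data, $\xi$ is jointly continuous in $(\tau,\xi^0)$.

\subsection{The reduction}

\begin{proposition}\label{PROP-line}
Assume \eqref{A}. Let $\delta_1>0$, and let $\eps$ be small, independently of $\xi^0$. Suppose that
\begin{equation}\label{order}
1\le\xi_0-\xi_i\le B,\qquad i=1,\dots,n,
\end{equation}
for $0\le t\le T$. Then, for these times, $\xi$ satisfies each equation in \eqref{ode} with an error at most $\delta_1$, and
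\[
V_0\le e^{-(x-X_0-\delta_1\ell)} .
\]
Moreover, in $\cC_4$ we have $U_j=1+O(\eps)$ and
\begin{equation}\label{steps}
\begin{aligned}
V_i&=\one_{x<X_i}+O(\eps)&&\text{for }|x-X_i|\ge\delta_1\ell,\\
G_1,\,G_2&=\tfrac23\one_{x>X_0}+O(\eps)&&\text{for }|x-X_0|\ge\delta_1\ell .
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
{\bf First step.} We compute the growth rates. By Lemma~\ref{LE-fast}(i),
\begin{align*}
\cL_1(1-U_j)&=\eps V_j+O(\eps^2+E_8),\\
\cL_1Z&=\eps^2M\Big(n+1+G+\sum_jV_j\Big)+O(\eps^3+E_8).
\end{align*}
By Lemma~\ref{LE-fast}(ii) and (iii), the two identities \eqref{steady} hold throughout $\cC_7$, with errors $O(\eps^2)$ and $O(\eps^3)$ respectively. Therefore
\begin{align*}
\partial_tV_0&=\partial_{xx}V_0+V_0(g_0-\rho_0V_0),\\
\partial_tV_i&=\partial_{xx}V_i+V_i(\tilde g_i-\rho_iV_i)+m_i,\qquad\tilde g_i=g_i-\tfrac56\rho_iG\quad(i\ge1),
\end{align*}
where $0\le m_i\le N\mu$, and where for $0\le i\le n$
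\begin{equation}\label{gi}
g_i=1+O(\eps)\ \text{ everywhere},\qquad g_i=1+\eps^2\cR_i+O(\eps^3)\ \text{ in }\cC_7 .
\end{equation}

If $V_j$ and $G$ are replaced by $\one_{x<X_j}$ and $\frac43\one_{x>X_0}$, then $\cR_i$ becomes
\[
R_i(t,x)=c_i+\sum_jA_{ij}\Phi\big((x-X_j)/\ell\big).
\]
For $r\ge0$ and any $\zeta$ we have $0\le\Phi(\zeta)-\Phi(\zeta+r)\le1-e^{-r}=2(\Phi(0)-\Phi(r))$. Also $\Phi'=-\frac12e^{-|\cdot|}$. The last condition in \eqref{A} thus gives
\begin{equation}\label{drop}
\begin{aligned}
R_i(t,X_i+\ell r)-R_i(t,X_i)&\le-\tfrac12\min\{r,1\}&&\text{for }r\ge0,\\
\ell\,\partial_xR_i(t,X_i+\ell r)&\le-\tfrac12&&\text{for }|r|\le\tfrac12 .
\end{aligned}
\end{equation}
Define the continuous function
\[
\mathcal E(t)=\max_i\sup_{x:\,(t,x)\in\cC_2}\big(|\cR_i-R_i|+\ell\,|\partial_x(\cR_i-R_i)|\big).
\]
Then $\mathcal E(0)=O(\eps)$. Fix a small $\sigma>0$, independent of $\eps$, and put $s=\sigma\ell$. We assume that $\mathcal E\le\frac18$ on some interval $[0,T']\subset[0,T]$, and we shall deduce that $\mathcal E\le C\sigma$ there. By \eqref{Xi}, \eqref{gi} and \eqref{drop}, the function $\cD_i=1+g_i-X_i'$ satisfies
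\begin{equation}\label{Di}
\begin{aligned}
\cD_i&\le-\sigma\eps^2/5&&\text{in }\cC_2\cap\{x\ge X_i+s\},\\
\cD_i&\ge\sigma\eps^2/5&&\text{for }X_i-2s\le x\le X_i-s .
\end{aligned}
\end{equation}
Note also that $(X_i'-2)^2=O(\eps^4)$.

\medskip\noindent{\bf Second step.} We consider $V_0$. By \eqref{Di} and Lemma~\ref{LE-front}, $V_0\le e^{-(x-X_0-s)}$ everywhere, and $V_0\ge\eps^5$ on $[-8L,X_0-2s]$. By Lemma~\ref{LE-relax}, $V_0=1+O(\eps)$ on $[-7L,X_0-3s]$.

\medskip\noindent{\bf Third step.} We consider the guards. In $\cC_7$, each of them satisfies
\[
\partial_tG_l=\eps^{-1}\partial_{xx}G_l+G_l\big(\tfrac23-\tfrac56V_0+O(\eps)-G_l\big)+m_l',\qquad0\le m_l'\le N\mu .
\]
Since $U_0\le1$, the corresponding inequality with $\ge$ holds everywhere.

On $[-7L,X_0-3s]$ the bracket is at most $-\frac1{10}$. Lemma~\ref{LE-int}, with $\beta=10N\mu$ and $\kappa=\eps$, gives $G_l\le\eps^5$ on $[-6L,X_0-4s]$.

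For $x\ge X_0+2s$ we have $V_0\le\eps$. Let $X_0(t)+3s\le x\le8L+6t$. The path $t'\mapsto\min\{x,8L+6t'\}$ stays ahead of $X_0+3s$ for $t'\le t$. Lemma~\ref{LE-path}, with $\omega=\eps$ and $c=6$, gives $G_l(t,x)\ge\frac14$. By Lemma~\ref{LE-relax}, with the mutation term included in $R$, we obtain $G_l=\frac23+O(\eps)$ on $[X_0+4s,6L+6t]$.

\medskip\noindent{\bf Fourth step.} We consider a follower $V_i$. We have $\tilde g_i\le g_i$ everywhere, and by the third step
\begin{align*}
\tilde g_i&=g_i+O(\eps^5)&&\text{on }[-6L,X_0-4s],\\
\tilde g_i&=-\tfrac19+O(\eps)\le-\tfrac1{10}&&\text{on }[X_0+4s,6L+6t].
\end{align*}
By \eqref{order}, \eqref{Di} and Lemma~\ref{LE-front}(ii), $V_i\ge\eps^5$ on $[-5L,X_i-2s]$. By Lemma~\ref{LE-relax}, $V_i=1+O(\eps)$ on $[-4L,X_i-3s]$.

On $[X_i+s,6L+6t]$ we compare $V_i$ with
\[
\overline V=e^{-(x-X_i-s)}+\varpi+e^{-\eps(6L+6t-x)},
\]
which dominates $V_i$ on the parabolic boundary. Let $\mathcal N=\partial_t-\partial_{xx}-\tilde g_i$. For $x\ge X_0+4s$, $\mathcal N$ is nonnegative on both exponentials, and $\mathcal N\varpi\ge\varpi/10\ge N\mu$. For $x\le X_0+4s$, the first exponential is at least $e^{-(B+1)\ell}$ by \eqref{order}, and the second is at most $e^{-\ell/\eps}\le\varpi$. There \eqref{Di} gives
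\[
\mathcal N\overline V\ge\tfrac15\sigma\eps^2e^{-(B+1)\ell}-4\varpi\ge N\mu .
\]
Hence $V_i\le\overline V$. In particular $V_i\le\eps$ on $[X_i+2s,4L+6t]$.

\medskip\noindent{\bf Fifth step.} We have proved \eqref{steps} with $4\sigma$ in place of $\delta_1$. The kernels of $\cG$ and of $\ell\,\partial_x\cG$ both have modulus $e^{-|x|/\ell}/(2\ell)$. It follows that $\mathcal E\le C\sigma$ on $[0,T']$ for small $\eps$, with $C$ independent of $\sigma$. Choose $\sigma$ such that $C\sigma<\frac18$ and $\max\{C,4\}\sigma\le\delta_1$. By continuity, all the estimates hold on $[0,T]$. Finally, $\xi_i'=\cR_i(t,X_i)$ differs by at most $\mathcal E$ from $R_i(t,X_i)$, which is the right-hand side of \eqref{ode}.
\end{proof}

\section{Mutants: proofs of Theorem \ref{th:univ} and Theorem \ref{th:line}}\label{sec:proofs}

\subsection{Realizing a vector field}

\begin{proof}[Proof of Theorem \ref{th:univ}]
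Let $I=\{1,\dots,k+1\}$. Write $z=(z_2,\dots,z_{k+1})$ and $F=(F_2,\dots,F_{k+1})$. Set $z_1=0$, $f_1=f$, and $f_i=f+F_i$ for $i\ge2$.

Consider the sums $S(z)=\sum_{i\in I}\beta_ie^{z_i}$ with $\beta_1>0$ and $\beta_i\ge0$. The functions $1/S$ span a dense subspace of $C(\Omega)$. Indeed, suppose that a signed measure annihilates all of them. Take $\beta_1=1$ and expand in powers of the other $\beta_i$. The measure then annihilates every polynomial in the $e^{z_i}$, so it vanishes by the Stone--Weierstrass theorem.

Given $\delta_2>0$, we can therefore find sums $S_j=\sum_{i\in I}\beta_{ji}e^{z_i}$, indexed by $j\in J=\{k+2,\dots,n\}$, and real numbers $w_{ij}$, such that
\begin{equation}\label{approx}
\Big|f_i(z)-\sum_{j\in J}w_{ij}\frac{e^{z_i}}{S_j(z)}\Big|\le\delta_2,\qquad z\in\Omega,\ i\in I .
\end{equation}
Multiplying all $S_j$ and $w_{ij}$ by one constant, we may assume that $\log S_j\ge2+\max_iz_i$ on $\Omega$.

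Let $M=1+2\max|w_{ij}|$. For large $\Lambda$ and $B_0$, and for $i\in I$ and $j\in J$, set
\[
A_{ij}=-2w_{ij},\qquad A_{ji}=2\Lambda\beta_{ji},\qquad A_{i0}=A_{j0}=M,\qquad A_{01}=2\Lambda e^{B_0}.
\]
The other off-diagonal entries are zero. We take the diagonal entries so large that \eqref{A} holds; they only add constants to \eqref{ode}. For $r\ge0$ we have $\Phi(r)=1-\Phi(-r)=e^{-r}/2$. We can thus choose the $c_i$ so that, in the region
\begin{equation}\label{region}
\max_{i\in I}\xi_i<\min_{j\in J}\xi_j,\qquad\max_{j\in J}\xi_j<\xi_0,
\end{equation}
system \eqref{ode} reads
\begin{align*}
\xi_i'&=\sum_{j\in J}w_{ij}e^{\xi_i-\xi_j}-\tfrac M2e^{\xi_i-\xi_0},&&i\in I,\\
\xi_j'&=\Lambda\Big(\sum_{i\in I}\beta_{ji}e^{\xi_i-\xi_j}-1\Big)-\tfrac M2e^{\xi_j-\xi_0},&&j\in J,\\
\xi_0'&=\Lambda\big(e^{B_0+\xi_1-\xi_0}-1\big).
\end{align*}
Define
\[
z_i=\xi_i-\xi_1,\qquad\omega_j=\xi_j-\xi_1-\log S_j(z),\qquad\omega_0=\xi_0-\xi_1-B_0 .
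\]
The conditions $\xi_0=0$, $z=z^0$ and $\omega=0$ determine an initial point $\xi^0$, which is continuous in $z^0$. If $B_0$ is large, then $z\in\Omega$ and $\max|\omega_j|\le1$ imply \eqref{region}, and also $2\le\xi_0-\xi_l\le B-1$ for all $l\ge1$ and a suitable $B$.

As long as $z\in\Omega$ and $\max|\omega_j|\le1$, Proposition~\ref{PROP-line} therefore applies. Take $\delta_1\le1$. Then $\xi_i'$ is bounded for $i\in I$, and
\[
\omega_j'=\Lambda(e^{-\omega_j}-1)+O(1),\qquad j\in J\cup\{0\},
\]
with bounds independent of $\Lambda$ and $B_0$. Hence $|\omega_j|\le C/\Lambda<1$ for as long as $z\in\Omega$. With \eqref{approx}, this gives
\[
|\xi_i'-f_i(z)|\le\delta_1+\delta_2+C\big(\Lambda^{-1}+e^{-B_0}\big),\qquad i\in I .
\]
We choose $\delta_2$ small, then $\Lambda$ and $B_0$ large, then $\delta_1$ small, and finally $\eps$ small. The scalar function in the theorem is $\xi_1+B_0=\xi_0-\omega_0$. The last inequality gives \eqref{pseudo}, and Proposition~\ref{PROP-line} gives \eqref{position}.
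\end{proof}

\subsection{Counter-example: a front without a speed}

\begin{proof}[Proof of Theorem \ref{th:line}(i)]
We use Theorem~\ref{th:univ} with $k=4$. Write $z=(\varrho\cos\vartheta,\varrho\sin\vartheta,p,q)$, and let
\[
\Omega=\{|\varrho-1|\le\tfrac12,\ |p|\le4,\ |q|\le4\}.
\]
With $T(p)=2\cos(2\pi p)$, the Lipschitz field $F$ is given by
\[
\varrho'=1-\varrho,\quad\vartheta'=1,\quad p'=3(\sin\vartheta)_-(q-p),\quad q'=3(\sin\vartheta)_+(T(p)-q),
\]
and $f=\pi(\sin\vartheta)_+\max\{-1,\min\{1,2p\}\}$. Let $I_{+1}=[\frac12,1]$ and $I_{-1}=[-1,-\frac12]$.

The set $\Omega'=\{|\varrho-1|\le\frac14,\ |p|\le3,\ |q|\le3\}$ is positively invariant for $F$. Consider an exact orbit that starts in $\Omega'$ with $\vartheta=0$. During the first half-turn, $p$ is constant and $q$ relaxes to $T(p)$. During the second, $q$ is constant and $p$ relaxes to $q$. After one turn, $|\varrho-1|<\frac1{100}$, and both $p$ and $q$ lie within $11e^{-6}<\frac14$ of $T(p(0))$. If $p(0)\in I_{\pm1}$, the integral of $f$ over the turn is $\pm2\pi$.

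Apply Theorem~\ref{th:univ} with a small tolerance $\delta'$, and with initial points $z^0=(1,0,p_0,0)$, $p_0\in[-1,1]$. Gronwall's inequality, used turn by turn, shows that $z$ never leaves $\Omega$ and is back in $\Omega'$ at each time $\tau_j$ at which $\vartheta=2\pi j$. With $p_j=p(\tau_j)$, it also gives
\begin{gather}
|p_{j+1}-T(p_j)|\le\tfrac12,\qquad\tau_{j+1}-\tau_j=2\pi+O(\delta'),\label{return}\\
\xi(\tau_{j+1})-\xi(\tau_j)=\pm2\pi+O(\delta')\quad\text{if }p_j\in I_{\pm1},\label{advance}
\end{gather}
with absolute constants. Since $\vartheta'\ge\frac12$, both $\tau_j$ and $p_j$ are continuous functions of $p_0$.

Let $(\varsigma_j)_{j\ge0}$ be any sequence of signs. Suppose that $p_j$ maps a compact interval $K_j$ of values of $p_0$ onto $I_{\varsigma_j}$, as is the case for $K_0=I_{\varsigma_0}$. The function $T$ takes the values $-2$ and $2$ at the endpoints of $I_{\varsigma_j}$. By \eqref{return}, $p_{j+1}(K_j)\supset[-1,1]$. Hence $p_{j+1}$ maps some compact subinterval $K_{j+1}\subset K_j$ onto $I_{\varsigma_{j+1}}$. For $p_0\in\bigcap_jK_j$, \eqref{return} and \eqref{advance} give
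\[
\frac{\xi(\tau_j)}{\tau_j}=\frac{\varsigma_0+\dots+\varsigma_{j-1}}j+O(\delta').
\]
Choose the signs so that these averages have lower limit $\gamma_-$ and upper limit $\gamma_+$. By \eqref{position}, $\underline c(v)$ and $\overline c(v)$ are the lower and upper limits of $X(t)/t=2+\eps^2\xi(\tau)/\tau$. Since $\xi'$ is bounded, the estimates on $v$ follow when $\delta'$ is a small enough multiple of $\delta$. The estimate on the faster predator follows from Lemma~\ref{LE-fast}(i).
\end{proof}

\subsection{The states on both sides of the front}

\begin{proof}[Proof of Theorem \ref{th:line}(ii)]
We consider entire solutions of \eqref{norm} with values in the invariant box. Let $\mathcal S_-$ be the set of those whose predator components stay within $\sqrt\eps$ of the values $V_i=U_i=1$, $G_l=0$. Let $\mathcal S_+$ be the set of those with $V_0\equiv0$ whose other predator components stay within $\sqrt\eps$ of $V_i=0$, $U_i=1$, $G_l=\frac23$. By \eqref{order}, \eqref{steps} and parabolic estimates, every limit of translates along the first sector in (ii) belongs to $\mathcal S_-$, and every limit along the second belongs to $\mathcal S_+$. It suffices to show that each of these sets consists of one constant.

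Fix one of them. It is invariant under translations and compact for locally uniform convergence. The supremum and the infimum of each component, over all its elements and all $(t,x)$, are therefore attained. Let $\operatorname{osc}$ denote their difference, and let $\omega$ be the largest of these oscillations. The reaction term of a component is nonnegative where its supremum is attained, and nonpositive where its infimum is attained. Subtracting the two inequalities gives $\operatorname{osc}Z\le C\eps^2\omega$ and, for a population $P_i\ge\frac12$,
\[
\operatorname{osc}P_i\le\sum_{j\ne i}h_{ij}\operatorname{osc}P_j+\operatorname{osc}Z+C\mu\omega .
\]
The remaining populations are the guards in $\mathcal S_-$ and the followers in $\mathcal S_+$. Their reaction terms have the form $\mu S-\kappa P_i$, where $S$ is the sum of the other mutants, $\kappa\ge\frac1{10}$, and $S$ and $\kappa$ have oscillation at most $C\omega$. Thus $\mu\inf S/\sup\kappa\le P_i\le\mu\sup S/\inf\kappa$, and $\operatorname{osc}P_i\le C\mu\omega$.

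The only coefficients $h_{ij}$ that are not $O(\eps)$ are those from $U_0$ and $V_0$ to the guards, and from the guards to the followers. We therefore obtain the bound $C\eps\omega$ first for the messengers and $V_0$, then for the guards, and then for the followers. Hence $\omega\le C\eps\omega$, so $\omega=0$ and $\mathcal S_\pm=\{\mathbf e_\pm\}$. In $\mathbf e_-$ the guards are positive because $\mu>0$.
\end{proof}

\end{document}
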